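\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of decay for Maxwell--Stefan systems]{A short proof of exponential time decay for reaction-cross-diffusion systems of Maxwell--Stefan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daus, J\"ungel, and Tang proved that Maxwell--Stefan systems with different molar masses and reversible reactions have global bounded weak solutions, which converge exponentially fast to a unique equilibrium if there are no boundary equilibria. A short, self-contained proof of this theorem is given. The solutions are obtained from ordinary differential equations in a single limit, and the equilibrium is found by minimizing the entropy. The decay follows by integrating a pointwise inequality in which the conservation laws appear as a penalty term. All three steps use the same monotonicity property of the chemical potentials. The proof also covers complex-balanced systems and leads to a computable decay rate.
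\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a closed reacting mixture, diffusion removes spatial variations, while the reactions drive the composition towards chemical equilibrium. For Maxwell--Stefan diffusion with mass-action kinetics, Daus, J\"ungel, and Tang \cite{DJT} showed that the combined process converges exponentially fast, even for large initial data. We give a simpler proof of all three parts of their main theorem: existence of solutions, existence and uniqueness of the equilibrium, and exponential decay.

\subsection{Model equations}

The mixture has $n\ge2$ species $A_i$ with mass densities $\rho_i(z,t)$ and molar masses $M_i>0$. The concentrations, the total concentration, and the molar fractions are
$$
 c_i=\frac{\rho_i}{M_i},\qquad c=\sum_{i=1}^nc_i,\qquad x_i=\frac{c_i}{c}.
$$
In a domain $\Omega\subset\R^d$, the densities and the fluxes $\bm j_i$ solve
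\begin{equation}\label{1.eq}
\begin{aligned}
 &\pa_t\rho_i+\diver\bm j_i=M_iR_i(\bm x),\qquad
 \na x_i=-\sum_{j\ne i}\frac{\rho_j\bm j_i-\rho_i\bm j_j}{c^2M_iM_jD_{ij}},\\
 &\sum_{i=1}^n\rho_i=1,\qquad\sum_{i=1}^n\bm j_i=0,\qquad
 \bm j_i\cdot\nu=0\mbox{ on }\pa\Omega,\qquad\rho_i(0)=\rho_i^0.
\end{aligned}
\end{equation}
There are $N$ reactions $\sum_i\alpha_i^aA_i\leftrightharpoons\sum_i\beta_i^aA_i$ with coefficients $\alpha_i^a,\beta_i^a\in\{0\}\cup[1,\infty)$ and rate constants $k_f^a,k_b^a>0$. Let $\W\in\R^{n\times N}$ be the matrix with columns $\bm\beta^a-\bm\alpha^a$. The forward rates, the backward rates, and the production term are
\begin{equation}\label{1.reac}
 f_a(\bm x)=k_f^a\bm x^{\bm\alpha^a},\qquad
 b_a(\bm x)=k_b^a\bm x^{\bm\beta^a},\qquad
 \bm R=\sum_{a=1}^N(f_a-b_a)(\bm\beta^a-\bm\alpha^a),
\end{equation}
where $\bm x^{\bm\alpha}=\prod_ix_i^{\alpha_i}$ and $0^0=1$. The reactions conserve mass: with $\bm M=(M_1,\dots,M_n)^\top$ and $\R_+=(0,\infty)$,
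\begin{equation}\label{1.mass}
 \bm M\cdot\bm R(\bm x)=0\quad\mbox{for all }\bm x\in\R_+^n.
\end{equation}
A state $\bm x$ is \emph{detailed balanced} if $f_a(\bm x)=b_a(\bm x)$ for all $a$, that is, if it is a zero of
$$
 g(\bm x)=\sum_{a=1}^N\Big(\sqrt{f_a(\bm x)}-\sqrt{b_a(\bm x)}\Big)^2.
$$
The set of such states in $\R_+^n$ is denoted by $\mathcal E$.

\subsection{State of the art}

The inversion of the flux-gradient relations in \eqref{1.eq} was studied in \cite{Bot,Gio}, and strong solutions with mass-action kinetics in \cite{Gio,HMPW}. Global weak solutions were constructed by means of entropy variables in \cite{JS}, and for different molar masses in \cite{CJ}; see \cite{Jue} for the general method. This construction, which \cite{DJT} adapts, combines a time discretization, a higher-order regularization, a fixed-point theorem, and a discrete compactness lemma. Galerkin schemes in entropy variables appear in \cite{BPS,Egg}. The existence proof of \cite{BPS} avoids time stepping, but uses a fixed-point theorem, two successive limits, and compensated compactness.

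For reaction-diffusion systems with diagonal diffusion, the entropy entropy-production inequality has been reduced to a finite-dimensional inequality by convexification \cite{MHM} and by comparison with spatial averages \cite{FT17,FT18}; see \cite{DFT} for complex balance. The second approach is still the one followed in the recent work \cite{AKT}. For bounded solutions of a particular three-species system, pointwise estimates of the entropy are used in \cite{DPT}.

In \eqref{1.eq}, the rates depend on $\bm x$, whereas the conserved quantities are linear in $\bm c$. The authors of \cite{DJT} handle this by treating $c$ as an additional unknown. They construct the equilibrium in $\R^{n+1}$ from a result of Feinberg, and they distinguish reactions of equal and unequal homogeneities. They then transfer the reaction terms to spatial averages by splitting the domain, and they prove the remaining inequality by linearization and an analysis of a block matrix. We know of no other proof of their theorem.

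\subsection{Key ideas}

The concentrations take values in the compact simplex
$$
 \Sigma=\{\bm c\in[0,\infty)^n:\bm M\cdot\bm c=1\},\qquad\Sigma_+=\Sigma\cap\R_+^n.
$$
For a fixed $\bm x_*\in\mathcal E$, the entropy density, the entropy, and the chemical potentials are
$$
 h(\bm c)=\sum_{i=1}^nc_i\ln\frac{x_i}{x_{i*}},\qquad
 E[\bm x|\bm x_*]=\int_\Omega h(\bm c)dz,\qquad
 \mu_i(\bm x)=\ln\frac{x_i}{x_{i*}}=\frac{\pa h}{\pa c_i}.
$$

The first observation is that no additional unknown is needed. The product $(\bm c-\tilde{\bm c})\cdot(\bm\mu(\bm x)-\bm\mu(\tilde{\bm x}))$ is a sum of two relative entropies, and therefore it controls $|\bm x-\tilde{\bm x}|^2$. The conservation laws act on the first factor and the reactions on the second. This gives the uniqueness of the equilibrium at once, and it replaces the linearization.

The second idea is not to average the reaction terms. Let $\Q\overline{\bm c}=\bm M^0$ denote the conservation laws. We prove the inequality
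$$
 |\bm x-\bm x_\infty|^2\le K\big(g(\bm x)+|\Q\bm c-\bm M^0|^2\big)
$$
for \emph{every} $\bm c\in\Sigma$, so it can be applied at each point of $\Omega$. After integration, the first term on the right is controlled by the reactions. The function $\Q\bm c-\bm M^0$ has mean zero, so the second term is controlled by the diffusion through the Poincar\'e inequality.

Finally, to construct solutions, we add $\eps^2\pa_t\bm w+\eps\bm w$ to a Galerkin system in the entropy variable $\bm w$. The first term makes it a globally solvable ordinary differential equation; a term of this type was used for logarithmic variables in \cite{MPZ}. The second term ensures that the first leaves no trace in the limiting entropy inequality.

\subsection{Main results}

We work under the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, normalized by $|\Omega|=1$, and $D_{ij}=D_{ji}>0$ for $i\ne j$.
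\item[(A2)] $\mathcal E\ne\emptyset$.
\item[(A3)] The functions $\rho_i^0\ge0$ are measurable and $\sum_i\rho_i^0=1$.
\end{itemize}
The initial entropy is then finite, since $h$ is continuous on $\Sigma$.

Let the rows of $\Q\in\R^{m\times n}$ be a basis of $\ker\W^\top$, so that $\ker\Q=\ran\W$. Since $\W^\top\bm M=0$ (Lemma \ref{lem.reac}), there is a row vector $\bm\zeta$ with $\bm\zeta\Q=\bm M^\top$. A mass vector $\bm M^0\in\R^m$ with $\bm\zeta\bm M^0=1$ determines the compact convex set
$$
 P=\{\bm c\in[0,\infty)^n:\Q\bm c=\bm M^0\}\subset\Sigma.
$$
An \emph{equilibrium} is a point $\bm c\in P$ with $g(\bm x)=0$. It is a \emph{boundary equilibrium} if one of its components vanishes.

\begin{theorem}[Convergence to equilibrium; {\cite[Theorem 1]{DJT}}]\label{thm.main}
Assume {\rm(A1)--(A3)} and let $\bm\zeta\bm M^0=1$.

{\rm(i)} Problem \eqref{1.eq}--\eqref{1.reac} has a global bounded weak solution, as specified in Theorem \ref{thm.ex}.

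{\rm(ii)} If $\bm M^0$ is the mass vector of a positive state, i.e.\ $P\cap\R_+^n\ne\emptyset$, then exactly one $\bm x_\infty\in\mathcal E$ satisfies
\begin{equation}\label{1.equi}
 \sum_{i=1}^nx_{i\infty}=1,\qquad\Q\bm c_\infty=\bm M^0,\quad\mbox{where }
 \bm c_\infty=\frac{\bm x_\infty}{\bm M\cdot\bm x_\infty}.
\end{equation}

{\rm(iii)} Suppose that $\Q\int_\Omega\bm c^0dz=\bm M^0$ and that there is no boundary equilibrium. Then the hypothesis of {\rm(ii)} holds, and the solution from {\rm(i)} satisfies
$$
 \sum_{i=1}^n\|x_i(t)-x_{i\infty}\|_{L^p(\Omega)}
 \le Ce^{-\lambda t/(2p)}E[\bm x^0|\bm x_\infty]^{1/(2p)},\qquad t>0,\quad1\le p<\infty.
$$
The constants $C,\lambda>0$ depend on the initial datum only through $\bm M^0$. They are explicit in terms of the data, the Poincar\'e constant of $\Omega$, and the finite-dimensional minimum \eqref{3.delta}.
\end{theorem}

\begin{remark}[Positive mass vectors]\rm
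The hypothesis in (ii) is clearly necessary. It is the sense in which ``positive initial mass vector'' has to be read in \cite{DJT}, where the proof starts from a point of $P\cap\R_+^n$. Positivity of the entries of $\bm M^0$ would not suffice. For instance, take $A_1+A_2\leftrightharpoons A_3+A_4$ with $M_i=1$ and $\Q\bm c=(c_1+c_3,c_1+c_4,c_2+c_3)^\top$. The datum $\bm c^0=(\frac12,0,\frac12,0)^\top$ gives $\bm M^0=(1,\frac12,\frac12)^\top$, but $c_2+c_4=0$ on $P$.
\qed
\end{remark}

Section \ref{sec.ex} contains the proof of (i), and Section \ref{sec.conv} that of (ii) and (iii). The last two sections are supplements and are not needed for Theorem \ref{thm.main}. Section \ref{sec.expl} gives a computable lower bound for \eqref{3.delta}, and Section \ref{sec.cb} treats complex-balanced systems.

\subsection{Notation}

The symbols $\bm c\in\Sigma$, $c$, and $\bm x$ are always related by $\bm c=c\bm x$ and $c=\sum_ic_i=1/(\bm M\cdot\bm x)$. The subscripts min and max denote the extreme values of the $M_i$, the $D_{ij}$, and the rate constants. The map $\bm c\mapsto\bm x$ is a smooth bijection from $\Sigma$ onto the set of probability vectors, with smooth inverse, and
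\begin{equation}\label{1.L}
 \frac1{M_{\max}}\le c\le\frac1{M_{\min}},\qquad
 |\bm c-\tilde{\bm c}|\le L|\bm x-\tilde{\bm x}|,\qquad
 L=\frac1{M_{\min}}+\frac{|\bm M|}{M_{\min}^2}.
\end{equation}
We set $V=\bm M^\perp$, $\bm1=(1,\dots,1)^\top$, $\supp\bm c=\{i:c_i\ne0\}$, and $\overline u=\int_\Omega u\,dz$. The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, also for vector-valued functions.

Besides basic analysis, we use four standard facts on bounded Lipschitz domains. Polynomials are dense in $H^1(\Omega)$. The embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. The Poincar\'e inequality $\|u-\overline u\|^2\le C_P\|\na u\|^2$ holds. The space $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ embeds into $C([0,T];L^2(\Omega))$.

\section{Global existence of weak solutions}\label{sec.ex}

Fix any $\bm x_*\in\mathcal E$. If $\mathbb J$ denotes the matrix with rows $\bm j_i/M_i$, the mass balances read $\pa_t\bm c+\diver\mathbb J=\bm R(\bm x)$, and the conditions on the fluxes become
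\begin{equation}\label{2.MS}
 \na\bm x=-\mathbb F(\bm c)\mathbb J,\qquad\bm M^\top\mathbb J=0,\qquad\mbox{where }
 (\mathbb F(\bm c)\bm v)_i=\sum_{j\ne i}\frac{x_jv_i-x_iv_j}{cD_{ij}}.
\end{equation}
Instead of the full entropy production, we use its lower bound
$$
 D[\bm x]=\int_\Omega\big(\gamma|\na\bm x|^2+g(\bm x)\big)dz,\qquad\gamma=\frac{D_{\min}}{2M_{\max}}.
$$

\begin{theorem}[Global existence]\label{thm.ex}
Under {\rm(A1)--(A3)}, there are a $\Sigma$-valued function $\bm c\in C([0,\infty);L^2(\Omega))$ with $\bm c(0)=\bm c^0$ and a flux $\mathbb J$ satisfying \eqref{2.MS} a.e.\ such that, for every $T>0$,
$$
 \bm c\in L^2(0,T;H^1(\Omega)),\qquad\pa_t\bm c\in L^2(0,T;H^1(\Omega)'),\qquad\mathbb J\in L^2(\Omega\times(0,T)),
$$
and, for all $\bm q\in L^2(0,T;H^1(\Omega;\R^n))$,
\begin{equation}\label{2.weak}
 \int_0^T\langle\pa_t\bm c,\bm q\rangle dt=\int_0^T\big((\mathbb J,\na\bm q)+(\bm R(\bm x),\bm q)\big)dt.
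\end{equation}
Moreover,
\begin{equation}\label{2.ei}
 E[\bm x(t)|\bm x_*]+\int_s^tD[\bm x]d\tau\le E[\bm x(s)|\bm x_*]\quad\mbox{for all }0\le s\le t.
\end{equation}
\end{theorem}

By Lemma \ref{lem.flux} below, \eqref{2.MS} determines $\mathbb J$. Eliminating $\mathbb J$ and the last component turns \eqref{2.weak} into the weak formulation for $\rho_i=M_ic_i$, $i<n$, used in \cite{DJT}.

\subsection{Preliminary results}

For probability vectors $\bm x$ and $\bm y$ with $\bm y\in\R_+^n$, we have
\begin{equation}\label{2.KL}
 \frac12|\bm x-\bm y|^2\le\sum_{i=1}^nx_i\ln\frac{x_i}{y_i}\le\sum_{i=1}^n\frac{(x_i-y_i)^2}{y_i}.
\end{equation}
The first inequality is Taylor's formula with $(s\ln s)''\ge1$ on $(0,1]$, and the second follows from $\ln s\le s-1$. This gives the basic monotonicity property: for $\bm c,\tilde{\bm c}\in\Sigma_+$,
\begin{equation}\label{2.mono}
 (\bm c-\tilde{\bm c})\cdot\big(\bm\mu(\bm x)-\bm\mu(\tilde{\bm x})\big)
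 =c\sum_{i=1}^nx_i\ln\frac{x_i}{\tilde x_i}+\tilde c\sum_{i=1}^n\tilde x_i\ln\frac{\tilde x_i}{x_i}
 \ge\frac{|\bm x-\tilde{\bm x}|^2}{M_{\max}}.
\end{equation}
The next three lemmas are versions of known facts \cite{Bot,CJ,DJT,Gio}, which we prove directly.

\begin{lemma}[Reactions]\label{lem.reac}
For all $\bm x\in\R_+^n$,
\begin{equation}\label{2.reac}
 (\W^\top\bm\mu)_a=\ln\frac{b_a}{f_a},\qquad\bm R\cdot\bm\mu\le-g.
\end{equation}
Furthermore, $\W^\top\bm M=0$.
\end{lemma}

\begin{proof}
The identity follows from $f_a(\bm x_*)=b_a(\bm x_*)$. It gives $\bm R\cdot\bm\mu=-\sum_a(f_a-b_a)\ln(f_a/b_a)$, and $(f-b)\ln(f/b)\ge4(\sqrt f-\sqrt b)^2$ yields the inequality. At the point $x_i=x_{i*}e^{M_i}$ we have $\bm\mu=\bm M$. There, \eqref{1.mass} and \eqref{2.reac} imply $g=0$, and hence $\W^\top\bm M=0$.
\end{proof}

\begin{lemma}[Fluxes]\label{lem.flux}
For every $\bm c\in\Sigma$, the map $\mathbb F(\bm c):V\to\bm1^\perp$ is bijective. Its inverse $\mathbb A(\bm c)$ is smooth and bounded on $\Sigma$, and
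\begin{equation}\label{2.coerc}
 \sum_{i=1}^n(\mathbb A(\bm c)\bm\xi)_i\frac{\xi_i}{x_i}\ge\gamma|\bm\xi|^2
 \quad\mbox{for }\bm c\in\Sigma_+,\ \bm\xi\in\bm1^\perp.
\end{equation}
\end{lemma}

\begin{proof}
Since $D_{ij}=D_{ji}$, the range of $\mathbb F(\bm c)$ lies in $\bm1^\perp$. Set $\kappa_{ij}=x_ix_j/(cD_{ij})$ for $i\ne j$ and $\kappa_{ii}=0$. If $v_i=x_iu_i$ for all $i$ and $\bm\xi=\mathbb F(\bm c)\bm v$, then
\begin{equation}\label{2.quad}
 \xi_i=\sum_j\kappa_{ij}(u_i-u_j),\qquad
 \bm u\cdot\bm\xi=\frac12\sum_{i,j}\kappa_{ij}(u_i-u_j)^2.
\end{equation}

Let $\bm v\in V$ and $\mathbb F(\bm c)\bm v=0$. If $x_i=0$, the $i$th equation gives $v_i=0$. So we may write $v_i=x_iu_i$ for all $i$, and \eqref{2.quad} shows that $\bm u$ is constant on $\supp\bm x$. Thus $\bm v$ is a multiple of $\bm x$, and $\bm M\cdot\bm v=0$ forces $\bm v=0$. As $V$ and $\bm1^\perp$ have the same dimension, the inverse exists. It is smooth by Cramer's rule and bounded since $\Sigma$ is compact.

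For $\bm c\in\Sigma_+$, apply \eqref{2.quad} to $\bm v=\mathbb A(\bm c)\bm\xi$. Since $\sum_j\kappa_{ij}\le1/(2\gamma)$, the Cauchy--Schwarz inequality gives $|\bm\xi|^2\le\gamma^{-1}\bm u\cdot\bm\xi$, which is \eqref{2.coerc}.
\end{proof}

\begin{lemma}[Entropy variables]\label{lem.w}
The map that sends $\bm c\in\Sigma_+$ to the orthogonal projection $\bm w$ of $\bm\mu(\bm x)$ onto $V$ is a bijection onto $V$. Its inverse $\Phi:V\to\Sigma_+$ is smooth and Lipschitz continuous, and $\bm q\cdot\Phi'(\bm w)\bm q\ge0$ for $\bm w,\bm q\in V$.
\end{lemma}

\begin{proof}
The projection equals $\bm w$ if and only if $x_i=x_{i*}e^{w_i+sM_i}$ for all $i$ and some $s\in\R$. As a function of $s$, the sum of these expressions has a positive derivative and range $(0,\infty)$. It therefore equals one for exactly one $s$, which depends smoothly on $\bm w$. Since differences of points of $\Sigma$ lie in $V$, \eqref{1.L} and \eqref{2.mono} give
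$$
 |\Phi(\bm w)-\Phi(\tilde{\bm w})|^2\le L^2M_{\max}\big(\Phi(\bm w)-\Phi(\tilde{\bm w})\big)\cdot(\bm w-\tilde{\bm w}).
$$
Hence $\Phi$ is Lipschitz continuous and monotone.
\end{proof}

\subsection{Solution to an approximate problem}

For $k\ge1$, let $X_k$ be the space of $V$-valued polynomials on $\Omega$ of degree at most $k$. There are $\bm v^k\in X_k$ with $\Phi(\bm v^k)\to\bm c^0$ in $L^2(\Omega)$. Indeed, for $0<\theta<1$, the function $(1-\theta)\bm c^0+\theta\Phi(0)$ is the image under $\Phi$ of a bounded function, polynomials are dense in $L^2(\Omega)$, and $\Phi$ is Lipschitz continuous. Set $\eps_k=1/(k+\|\bm v^k\|)$.

We seek $\bm w^k(t)\in X_k$ with $\bm w^k(0)=\bm v^k$ such that $\bm c^k=\Phi(\bm w^k)$ and $\mathbb J^k=-\mathbb A(\bm c^k)\na\bm x^k$ satisfy
\begin{equation}\label{2.approx}
 \big(\pa_t(\bm c^k+\eps_k^2\bm w^k),\bm q\big)+\eps_k(\bm w^k,\bm q)
 =(\mathbb J^k,\na\bm q)+(\bm R(\bm x^k),\bm q)\quad\mbox{for all }\bm q\in X_k.
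\end{equation}
The matrix multiplying $\pa_t\bm w^k$ is invertible, because $(\Phi'(\bm w^k)\bm q+\eps_k^2\bm q,\bm q)\ge\eps_k^2\|\bm q\|^2$. Thus \eqref{2.approx} is an ordinary differential equation with a smooth vector field on $X_k$. Its solution exists as long as it stays bounded.

\subsection{Uniform estimates and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
\emph{Step 1: Entropy estimate.} Take $\bm q=\bm w^k(t)$ in \eqref{2.approx}. The vectors $\pa_t\bm c^k$ and $\bm R(\bm x^k)$ and the columns of $\mathbb J^k$ lie in $V$. In the terms containing them, we may therefore replace $\bm w^k$ by $\bm\mu(\bm x^k)$. Since $\na\mu_i=\na x_i/x_i$, estimates \eqref{2.reac} and \eqref{2.coerc} yield
\begin{equation}\label{2.eik}
 \frac d{dt}\Big(E[\bm x^k|\bm x_*]+\frac12\|\eps_k\bm w^k\|^2\Big)+D[\bm x^k]+\eps_k\|\bm w^k\|^2\le0.
\end{equation}
Now $h$ is bounded on $\Sigma$ and $\|\eps_k\bm v^k\|\le1$. Hence $\bm w^k$ exists for all times and
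\begin{equation}\label{2.est}
 \sup_{t\ge0}\|\eps_k\bm w^k\|^2+\int_0^\infty\big(\|\na\bm x^k\|^2+\eps_k\|\bm w^k\|^2\big)dt\le C
\end{equation}
with $C$ independent of $k$. In particular, $\bm c^k$ is bounded in $L^2(0,T;H^1(\Omega))$ for every $T$, and $\eps_k\bm w^k\to0$ in $L^2(\Omega\times(0,\infty))$.

\emph{Step 2: Compactness.} We use the classical argument based on Friedrichs' inequality. Let $\Pi_l$ be the $L^2$-orthogonal projection onto $X_l$. For fixed $l$, \eqref{2.approx} and \eqref{2.est} bound $\Pi_l(\bm c^k+\eps_k^2\bm w^k)$, $k\ge l$, in $H^1(0,T;X_l)$. Moreover, $\|\eps_k^2\bm w^k\|\to0$ uniformly in time. By the Arzel\`a--Ascoli theorem, along a diagonal subsequence, $\Pi_l\bm c^k$ converges in $C([0,T];X_l)$ for all $l$ and $T$.

The projections $\Pi_l$ converge to the identity uniformly on the unit ball of $H^1(\Omega;V)$, as this ball is precompact in $L^2(\Omega;V)$. So there are numbers $\eta_l\to0$ such that
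$$
 \|\bm c^k-\bm c^j\|\le\|\Pi_l(\bm c^k-\bm c^j)\|+\eta_l\|\bm c^k-\bm c^j\|_{H^1(\Omega)}.
$$
It follows that $(\bm c^k)$ is a Cauchy sequence in $L^2(\Omega\times(0,T))$ for every $T$. Its limit $\bm c$ is $\Sigma$-valued and belongs to $L^2(0,T;H^1(\Omega))$. Along a further subsequence, $\bm c^k\to\bm c$ a.e., and
\begin{equation}\label{2.ae}
 \bm c^k(t)\to\bm c(t),\quad\eps_k\bm w^k(t)\to0\quad\mbox{in }L^2(\Omega)\mbox{ for a.e. }t>0.
\end{equation}

\emph{Step 3: Limit $k\to\infty$.} The functions $\mathbb A$, $\bm R$, $g$, and $h$ are bounded and continuous on $\Sigma$, and $\na\bm x^k\rightharpoonup\na\bm x$ weakly in $L^2$. Hence $\mathbb J^k\rightharpoonup\mathbb J:=-\mathbb A(\bm c)\na\bm x$ weakly in $L^2$, and $\mathbb J$ satisfies \eqref{2.MS}. Integrating \eqref{2.approx} in time and passing to the limit gives
$$
 (\bm c(t)-\bm c^0,\bm q)=\int_0^t\big((\mathbb J,\na\bm q)+(\bm R(\bm x),\bm q)\big)d\tau
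$$
for all $t$ as in \eqref{2.ae} and all $V$-valued polynomials $\bm q$. Both sides vanish if $\bm q$ is a scalar function times $\bm M$. By density, the identity thus holds for all $\bm q\in H^1(\Omega;\R^n)$. It shows that $\pa_t\bm c\in L^2(0,T;H^1(\Omega)')$ and that \eqref{2.weak} holds. Consequently $\bm c\in C([0,\infty);L^2(\Omega))$, and $\bm c(0)=\bm c^0$.

Finally, integrate \eqref{2.eik} over $(s,t)$. By \eqref{2.ae} and the weak lower semicontinuity of the norm, we obtain \eqref{2.ei} for a.e.\ $s<t$. Both sides of \eqref{2.ei} are continuous in $(s,t)$, so it holds for all $0\le s\le t$.
\end{proof}

\section{Convergence to equilibrium under detailed balance}\label{sec.conv}

\subsection{Conservation laws}\label{sec.cl}

Since $\bm R\in\ran\W$, equation \eqref{2.weak} shows that $\bm q\cdot\overline{\bm c}(t)$ is constant in time for each vector $\bm q\in\ker\W^\top$. In other words,
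\begin{equation}\label{3.cl}
 \Q\overline{\bm c}(t)=\Q\overline{\bm c^0},\qquad t\ge0.
\end{equation}
If $\bm x_\infty\in\mathcal E$, then $\bm\mu(\bm x_\infty)\in\ker\W^\top$ by \eqref{2.reac}. Therefore $E[\bm x|\bm x_*]-E[\bm x|\bm x_\infty]=\bm\mu(\bm x_\infty)\cdot\overline{\bm c}$ is constant in time, and \eqref{2.ei} remains true with $\bm x_\infty$ in place of $\bm x_*$.

\subsection{The detailed-balanced equilibrium}

We use the classical characterization of chemical equilibria as minimizers of the free energy; see \cite{SS} and also \cite{HJ}.

\begin{proposition}\label{prop.equi}
If $P\ne\emptyset$, there is an equilibrium whose support contains the support of every point of $P$. There is at most one equilibrium in $\R_+^n$.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} Let $\bm c$ minimize $h(\bm c)=\sum_ic_i\ln(c_i/x_{i*})-c\ln c$ over $P$. For $\bm p\in P$ and $s\downarrow0$,
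$$
 0\le h(\bm c+s(\bm p-\bm c))-h(\bm c)=s\ln s\sum_{i\notin\supp\bm c}p_i+O(s).
$$
This is only possible if $\supp\bm p\subset\supp\bm c$.

Fix $a$ and suppose that $f_a(\bm x)>0$, i.e.\ $\supp\bm\alpha^a\subset\supp\bm c$. Then $\bm c+s(\bm\beta^a-\bm\alpha^a)\in P$ for small $s>0$, so $\supp\bm\beta^a\subset\supp\bm c$ by what we have just shown. Hence this point lies in $P$ also for small $s<0$. Differentiating $h$ at $s=0$ gives
$$
 0=\sum_{i\in\supp\bm c}(\beta_i^a-\alpha_i^a)\ln\frac{x_i}{x_{i*}}=\ln\frac{b_a(\bm x)}{f_a(\bm x)}.
$$
The case $b_a(\bm x)>0$ is symmetric, and otherwise both rates vanish. Thus $g(\bm x)=0$.

\emph{Step 2: Uniqueness.} For two positive equilibria, $\bm c-\tilde{\bm c}\in\ker\Q=\ran\W$, while $\bm\mu(\bm x)-\bm\mu(\tilde{\bm x})\in\ker\W^\top$ by \eqref{2.reac}. The left-hand side of \eqref{2.mono} vanishes, so $\bm x=\tilde{\bm x}$.
\end{proof}

\subsection{A pointwise inequality}

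Assume that $P\ne\emptyset$ and that there is no boundary equilibrium. By Proposition \ref{prop.equi}, there is then exactly one equilibrium $\bm c_\infty$, and it is positive. The equilibria are the zeros in $\Sigma$ of the continuous function
$$
 G(\bm c)=g(\bm x)+|\Q\bm c-\bm M^0|^2.
$$
Hence $G$ and $\min_ix_i$ have no common zero, and
\begin{equation}\label{3.delta}
 \delta:=\min_{\bm c\in\Sigma}\max\Big\{G(\bm c),\ \min_ix_i\Big\}>0.
\end{equation}
Choosing $\bm c=\bm c_\infty$ shows that $x_{i\infty}\ge\delta$ for all $i$.

The orthogonal projections onto $\ran\W=\ker\Q$ and onto its orthogonal complement can be written as $\W\mathbb B_1$ and $\mathbb B_2\Q$ for some matrices $\mathbb B_1$ and $\mathbb B_2$. We write $|\mathbb B_1|$, $|\mathbb B_2|$, $|\Q|$ for operator norms. Let $\ell\ge1$ be an upper bound for all reaction orders $\sum_i\alpha_i^a$ and $\sum_i\beta_i^a$.

\begin{proposition}\label{prop.point}
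For all $\bm c\in\Sigma$,
$$
 |\bm x-\bm x_\infty|^2\le KG(\bm c),\qquad
 K=\max\bigg\{\frac2\delta,\ M_{\max}^2\bigg(\frac{4L^2|\mathbb B_1|^2}{k_{\min}\delta^\ell}+\frac{|\mathbb B_2|^2}{\delta^2}\bigg)\bigg\}.
$$
\end{proposition}

\begin{proof}
If $G(\bm c)\ge\delta$, the claim follows from $|\bm x-\bm x_\infty|^2\le2$. Otherwise $x_i\ge\delta$ for all $i$, and therefore $f_a,b_a\ge k_{\min}\delta^\ell$. Take $\bm x_*=\bm x_\infty$ in the definition of $\bm\mu=\bm\mu(\bm x)$. We apply the inequality $|\ln s-\ln t|\le|s-t|/\min\{s,t\}$ to the pairs $x_i,x_{i\infty}$ and $\sqrt{f_a},\sqrt{b_a}$. In view of \eqref{2.reac}, this gives
$$
 |\bm\mu|\le\frac{|\bm x-\bm x_\infty|}{\delta},\qquad
 |\W^\top\bm\mu|^2\le\frac{4g(\bm x)}{k_{\min}\delta^\ell}.
$$
Now use \eqref{2.mono}, split $\bm c-\bm c_\infty$ by the two projections, and apply \eqref{1.L}:
\begin{align*}
 \frac{|\bm x-\bm x_\infty|^2}{M_{\max}}\le(\bm c-\bm c_\infty)\cdot\bm\mu
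 &=\mathbb B_1(\bm c-\bm c_\infty)\cdot\W^\top\bm\mu+\mathbb B_2(\Q\bm c-\bm M^0)\cdot\bm\mu\\
 &\le\bigg(\frac{2L|\mathbb B_1|}{\sqrt{k_{\min}\delta^\ell}}\sqrt{g(\bm x)}
 +\frac{|\mathbb B_2|}{\delta}|\Q\bm c-\bm M^0|\bigg)|\bm x-\bm x_\infty|.
\end{align*}
The claim follows after cancelling $|\bm x-\bm x_\infty|$ and using the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Part (i) is Theorem \ref{thm.ex}. The vectors $\bm x_\infty\in\mathcal E$ satisfying \eqref{1.equi} correspond exactly to the positive equilibria, so (ii) follows from Proposition \ref{prop.equi}.

In (iii), we have $\overline{\bm c^0}\in P$. So the previous subsection applies, and in particular $\bm c_\infty\in P\cap\R_+^n$. By \eqref{3.cl}, the function $\Q\bm c(t)-\bm M^0$ has mean zero. Write $E(t)=E[\bm x(t)|\bm x_\infty]$. The upper bound in \eqref{2.KL}, Proposition \ref{prop.point}, and the Poincar\'e inequality give, for a.e.\ $t$,
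$$
 E(t)\le\frac{\|\bm x-\bm x_\infty\|^2}{M_{\min}\delta}
 \le\frac K{M_{\min}\delta}\bigg(\int_\Omega g(\bm x)dz+C_P|\Q|^2L^2\|\na\bm x\|^2\bigg).
$$
This is the entropy entropy-production inequality
\begin{equation}\label{3.eep}
 D[\bm x(t)]\ge\lambda E(t),\qquad
 \lambda=\frac{M_{\min}\delta}{K}\min\bigg\{1,\frac{\gamma}{C_P|\Q|^2L^2}\bigg\}.
\end{equation}
By \eqref{2.ei} and Section \ref{sec.cl}, $E$ is nonincreasing, and with \eqref{3.eep} we get $(1+\lambda(t-s))E(t)\le E(s)$ for $s\le t$. Applying this on $j$ equal subintervals of $[0,t]$ and letting $j\to\infty$, we find that $E(t)\le e^{-\lambda t}E(0)$.

Finally, $|x_i-x_{i\infty}|\le1$, $|\Omega|=1$, and the lower bound in \eqref{2.KL} imply that
$$
 \|x_i(t)-x_{i\infty}\|_{L^p(\Omega)}^{2p}\le\|x_i(t)-x_{i\infty}\|_{L^1(\Omega)}^2
 \le\|\bm x(t)-\bm x_\infty\|^2\le2M_{\max}e^{-\lambda t}E(0).
$$
This proves (iii) with $C=n\max\{1,2M_{\max}\}^{1/2}$.
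\qed

\section{A computable rate and an example}\label{sec.expl}

The rate \eqref{3.eep} is increasing in $\delta$, so it becomes computable once $\delta$ is bounded from below. In \cite{DJT}, a constructive rate is obtained for $A_1+A_2\leftrightharpoons A_3$, and the general case is left open. Here we give a bound for every network.

Call $I\subset\{1,\dots,n\}$ \emph{closed} if, for every $a$, the inclusions $\supp\bm\alpha^a\subset I$ and $\supp\bm\beta^a\subset I$ are equivalent. The complements of closed sets are the siphons of reaction network theory, whose relation to boundary equilibria is well known \cite{ADS}. Set
$$
 \sigma=\min_I\,\min_{\bm c\in\Sigma}\,\max\Big\{|\Q\bm c-\bm M^0|_\infty,\ \max_{i\notin I}c_i\Big\},
$$
where $I$ runs over the closed proper subsets, including $\emptyset$. Each inner minimum is a linear program. Define the decreasing sequence
$$
 \delta_0=\min\{1,M_{\min}\sigma\},\qquad\delta_{j+1}=\frac{k_{\min}}{4k_{\max}}\delta_j^\ell.
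$$

\begin{proposition}
If $P\ne\emptyset$ and there is no boundary equilibrium, then $\sigma>0$ and $\delta\ge\min\{\sigma^2,k_{\max}\delta_n,\delta_n\}$.
\end{proposition}

\begin{proof}
If $\sigma=0$, then $P_I=\{\bm c\in P:\supp\bm c\subset I\}$ is nonempty for some closed proper set $I$. Step 1 in the proof of Proposition \ref{prop.equi} applies to $P_I$, since closedness keeps the perturbations used there in $P_I$. It produces a boundary equilibrium, a contradiction.

Now let $G(\bm c)<\min\{\sigma^2,k_{\max}\delta_n\}$. We have to show that $x_i\ge\delta_n$ for all $i$. The sets $I_j=\{i:x_i\ge\delta_j\}$ increase with $j$. Suppose that $j<n$ and that $I_j$ is proper. Since $|\Q\bm c-\bm M^0|<\sigma$ and $c_i<\sigma$ for $i\notin I_j$, the set $I_j$ is not closed. After exchanging the two sides of a reaction if necessary, there is an $a$ with $\supp\bm\alpha^a\subset I_j$ and $\supp\bm\beta^a\not\subset I_j$. Then
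$$
 \sqrt{b_a}\ge\sqrt{f_a}-\sqrt g\ge\sqrt{k_{\min}\delta_j^\ell}-\sqrt{k_{\max}\delta_{j+1}}=\sqrt{k_{\max}\delta_{j+1}}.
$$
For $i\in\supp\bm\beta^a$ we have $\beta_i^a\ge1$, and thus $x_i\ge\bm x^{\bm\beta^a}\ge\delta_{j+1}$. So $I_{j+1}$ is strictly larger than $I_j$. It follows that $I_n=\{1,\dots,n\}$.
\end{proof}

For example, consider $A_1+A_2\leftrightharpoons A_3$ with $\Q\bm c=(c_1+c_3,c_2+c_3)^\top$. The closed proper sets are $\emptyset$, $\{1\}$, and $\{2\}$, and hence $\sigma\ge\frac13\min\{M_1^0,M_2^0\}$.

\section{Convergence to equilibrium for complex-balanced systems}\label{sec.cb}

We finally recover the extension in \cite[Section 5]{DJT}. Consider one-way reactions $\bm\alpha^a\to\bm\beta^a$ with
\begin{equation}\label{5.reac}
 \bm R=\sum_{a=1}^Nf_a\,(\bm\beta^a-\bm\alpha^a),\qquad f_a(\bm x)=k_f^a\bm x^{\bm\alpha^a},
\end{equation}
again subject to \eqref{1.mass}. A state $\bm x$ is \emph{complex balanced} \cite{HJ} if
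\begin{equation}\label{5.cb}
 \sum_{a:\,\bm\alpha^a=\bm y}f_a(\bm x)=\sum_{a:\,\bm\beta^a=\bm y}f_a(\bm x)
 \quad\mbox{for every }\bm y\in\{\bm\alpha^a,\bm\beta^a:a=1,\dots,N\}.
\end{equation}

\begin{theorem}[Complex balance]
Theorem \ref{thm.main} holds for the reaction terms \eqref{5.reac} if $\mathcal E$ and the boundary equilibria are defined by complex balance instead of detailed balance.
\end{theorem}

\begin{proof}
Let $\bm x_*\in\R_+^n$ be complex balanced. Introduce the auxiliary constants $k_b^a=k_f^a\bm x_*^{\bm\alpha^a-\bm\beta^a}$, and define $b_a$ and $g$ as before. Then $f_a(\bm x_*)=b_a(\bm x_*)$, so the identity in \eqref{2.reac} holds. Multiplying \eqref{5.cb} at $\bm x_*$ by $\bm x^{\bm y}/\bm x_*^{\bm y}$ gives
\begin{equation}\label{5.id}
 \sum_{a:\,\bm\alpha^a=\bm y}f_a(\bm x)=\sum_{a:\,\bm\beta^a=\bm y}b_a(\bm x)\quad\mbox{for all }\bm x\in[0,\infty)^n.
\end{equation}
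Summing over $\bm y$, we see that $\sum_af_a=\sum_ab_a$. Together with $\ln s\ge2(1-s^{-1/2})$, this yields the standard estimate (cf.\ \cite{DFT})
$$
 -\bm R\cdot\bm\mu=\sum_{a=1}^Nf_a\ln\frac{f_a}{b_a}\ge2\sum_{a=1}^N\big(f_a-\sqrt{f_ab_a}\big)=g\quad\mbox{in }\R_+^n.
$$
Hence Lemma \ref{lem.reac} remains valid. Apart from this lemma, Sections \ref{sec.ex}--\ref{sec.expl} use only that $\bm R$ is continuous, smooth in $\R_+^n$, and takes values in $\ran\W$. They therefore apply unchanged, with equilibria defined by $g=0$.

It remains to compare the two notions of equilibrium. By \eqref{5.id}, every zero of $g$ in $[0,\infty)^n$ is complex balanced, so the hypothesis of (iii) excludes boundary equilibria in the sense $g=0$. Conversely, a positive complex-balanced state satisfies $\bm R=0$, and thus $g=0$ by the last estimate. So the two definitions of $\mathcal E$ agree.
\end{proof}

\end{document}
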